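\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sS}{{\mathcal S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
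\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}

\begin{document}
\title{\bf Torsion classes and set-theoretic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be a local complete intersection ideal of height $n$ in a Noetherian ring $R$. Assume that $I/I^2$ is free and that the class of $R/I$ in $K_0(R)$ is torsion. We prove that $I$ is a set-theoretic complete intersection if $n$ is odd, or if $-1$ is a sum of squares in $R$, or if $\dim R\le 2n-2$. The ring need not be regular or contain a field. For every even $n$, we show that the conclusion fails on a smooth real affine variety of dimension $2n-1$.

The case of curves answers a question of Z.\,M.~Zeng: the answer is positive in every dimension at least $4$ and negative in dimension $3$.
\end{abstract}

\begin{footnotesize}
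\tableofcontents
\end{footnotesize}

\section*{Introduction}
Let $R$ be a commutative Noetherian ring and let $I\subset R$ be a local complete intersection ideal of height $n\ge 2$. One calls $I$ a \emph{set-theoretic complete intersection} if it has the same radical as an ideal generated by $n$ elements. Our aim is to decide, when $I/I^2$ is free, whether this property follows from the vanishing of the class $[R/I]$ in $K_0(R)\otimes\Q$.

We first recall what is known. M.~Boraty\'nski \cite{Bor} proved that if $f_1,\dots,f_n$ is a basis of $I/I^2$, then $(f_1,\dots,f_{n-1})+I^{(n-1)!}$ is a quotient of a projective module $P$ of rank $n$. Over a polynomial ring over a field, $P$ is free and $I$ is a set-theoretic complete intersection. Over a general ring, M.\,P.~Murthy \cite[Theorem 2.2]{Mur} showed that one can arrange $[P]-[R^n]=-[R/I]$. Thus, if $[R/I]$ is torsion, some thickening of $I$ is a quotient of a \emph{stably} free module of rank $n$. Such a module need not be free, since its rank is usually far below the dimension of $R$.

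For curves, the Ferrand--Szpiro construction \cite{Szp} always provides a thickening with free conormal module. This led Z.\,M.~Zeng to the following question \cite[Question 1.1]{Zen}.

\begin{quote}
Assume $\dim R=d\ge3$, $n=d-1$, $I/I^2$ is free and $[R/I]$ is torsion in $K_0(R)$. Must $I$ be a set-theoretic complete intersection?
\end{quote}

Zeng records a positive answer for odd $n\ge5$ and for certain polynomial algebras containing $\Q$. Using Euler class groups, he also gives a positive answer for smooth affine $\C$-algebras when $n\ge3$ \cite[Theorem 1.2 and the final remark]{Zen}. These arguments rely on cancellation theorems and require $\dim R/I$ to be small. We treat all heights and all dimensions.

\begin{thmintro}[See Theorem~\ref{thm:main}]\label{intro:main}
Let $R$ be a Noetherian ring and $I\subset R$ a local complete intersection ideal of height $n\ge2$. Assume that $I/I^2$ is free and that $[R/I]$ is torsion in $K_0(R)$. Then $I$ is a set-theoretic complete intersection in each of the following cases:
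\begin{enumerate}[noitemsep,topsep=2pt]
\item $n$ is odd;
\item $-1$ is a sum of squares in $R$;
\item $\dim R\le 2n-2$.
\end{enumerate}
\end{thmintro}

There is no restriction on the dimension in the first two cases. The next result shows that no other pair (height, dimension) can be added to the list.

\begin{thmintro}[See Theorem~\ref{thm:counter}]\label{intro:counter}
Let $n\ge2$ be even and let $d\ge 2n-1$. There exist a smooth affine $\R$-variety $X$ of dimension $d$ and a smooth irreducible closed subvariety $Z\subset X$ of codimension $n$, with trivial conormal bundle and with $[\OO_Z]=0$ in $K_0(X)$, such that $Z$ is not a set-theoretic complete intersection.
\end{thmintro}

Taking $n=d-1$, we obtain the following.

\begin{corintro}
Zeng's question has a positive answer for all Noetherian rings of dimension $d\ge4$. For $d=3$ the answer is positive if $-1$ is a sum of squares, and negative in general.
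\end{corintro}

For irreducible subvarieties of smooth affine varieties the torsion condition is also necessary, so Theorem~\ref{intro:main} gives a criterion in terms of the Chow group (Corollary~\ref{cor:chow}).

\begin{remintro}
We do not remove the hypothesis that $I/I^2$ is free. In particular, we do not settle Murthy's question whether every local complete intersection in affine space is a set-theoretic complete intersection. We also note that the case $(n,d)=(2,3)$ of Theorem~\ref{intro:counter} is incompatible with the statement of \cite[Corollary 4.5]{MZ}.
\end{remintro}

\subsubsection*{Overview}
An ideal together with $n$ generators of its conormal module gives a morphism to the quadric $Q_{2n}$; this observation goes back to N.~Mohan Kumar \cite{MK}, and it underlies the comparison of Euler class groups with motivic cohomotopy by A.~Asok and J.~Fasel \cite{AF}. Boraty\'nski's modules are pulled back from $Q_{2n}$. We may therefore pass to a universal example, smooth over $\Z$, and deform the morphism within its homotopy class.

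Section~\ref{s:K1} shows that on a smooth $\Z$-scheme without real points, homotopy classes of maps to $SL_n$ are governed, up to taking powers, by rational $K_1$. The essential input is the computation of rational motivic spheres over non-real fields by Asok, Fasel and M.~Hopkins \cite{AFH}.

In Section~\ref{s:framed} we move the subscheme away from the real points. We then show that one of Boraty\'nski's modules is free as soon as a certain $K_1$-class of weight $n$ vanishes near those points. Section~\ref{s:stci} proves this vanishing in the three cases of Theorem~\ref{intro:main}, and then constructs the counterexamples from a linking number and the Noether--Lefschetz theorem.

\subsubsection*{Notation/Preliminaries}
Rings are commutative and $n\ge2$ is fixed. A \emph{smooth scheme} is smooth, separated and of finite type over $\Z$. A point of a scheme is \emph{real} if its residue field is formally real. We put
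\[
G=SL_n,\qquad W=\A^n\setminus 0,\qquad Q_{2n-1}=\Big\{\sum x_iy_i=1\Big\},\qquad Q_{2n}=\Big\{\sum x_iy_i=z(1-z)\Big\}.
\]
The projection $Q_{2n-1}\to W$ is an $\A^1$-equivalence. We write $\sH_\bullet(S)$ for the pointed motivic homotopy category of $S$ \cite{MV}. The symbols $[-,-]$ and $[-,-]_\bullet$ denote free and pointed homotopy classes over $\Z$. Matrices act on unimodular rows written as columns. We use three known results.

\begin{enumerate}[label=(P\arabic*),topsep=3pt,itemsep=2pt]
\item\label{P:rep} Over $\Z$ or over a field, $G\to\Omega BG$ is a motivic equivalence, and likewise for $GL_n$. For $X$ smooth and affine, every class in $[X,G]$ is represented by a matrix, and $[X,BG]$ is the set of isomorphism classes of oriented vector bundles of rank $n$ \cite[\S\S2.2--2.4 and 4.1]{AHW}.

\item\label{P:K} The spectrum $\KGL$ is stable under base change and represents algebraic $K$-theory over regular schemes. There is a decomposition $\KGL_\Q=\bigoplus_j\KGL^{(j)}$, where the Adams operation $\psi^k$, $k\in\Z\setminus 0$, acts on the summand of \emph{weight} $j$ by $k^j$ \cite[\S5.3]{Rio}. We write $K_i(X)^{(j)}$ for the corresponding summand of $K_i(X)_\Q$, and $a_j$ for the component of $a$ in it. Over a field, $\KGL^{(j)}$ represents rational motivic cohomology of weight $j$.

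\item\label{P:AFH} Over a perfect field that is not formally real, and for $j\ge 2$, the fundamental class $Q_{2j-1}\to K(\Z(j),2j-1)$ is a rational $\A^1$-equivalence. It induces isomorphisms on $\A^1$-homotopy sheaves tensored with $\Q$ \cite[Theorem 5]{AFH}.
\end{enumerate}

\section{Rational $K_1$ and the special linear group}\label{s:K1}
Section~\ref{ss:rows} attaches a $K_1$-class of weight $n$ to a unimodular row. Section~\ref{ss:nonreal} compares maps to $G$ with rational $K_1$; its main result is Theorem~\ref{thm:nonreal}.

\subsection{The class of a unimodular row}\label{ss:rows}
The group $K_0(\A^n\text{ on }0)\cong\Z$ is generated by the class of the Koszul complex of the coordinates. This class has weight $n$ and maps to zero in $K_0(\A^n)$. Since $K_1(\A^n)_\Q=K_1(\Z)_\Q=0$, the localization sequence gives
\[
K_1(W)_\Q=K_1(W)^{(n)}=\Q\,\xi,
\]
where $\xi$ is the class whose boundary is the Koszul class. For a morphism $v\colon T\to W$ we write $\xi(v)=v^*\xi$. If $T$ is affine, $\xi(v)$ is, up to a universal sign, the Whitehead torsion of the acyclic Koszul complex of the unimodular row $v$ with its standard bases.

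\begin{lem}\label{lem:xi}
Let $A$ be a regular ring. There is a constant $c_n=\pm(n-1)!$ such that the following hold.
\begin{enumerate}[noitemsep,topsep=2pt]
\item If $v\in A^n$ is unimodular and $\sigma\in GL_n(A)$, then $\xi(\sigma v)=\xi(v)+c_n[\sigma]_n$. In particular, $\xi(\sigma e_1)=c_n[\sigma]_n$.
\item If some entry of $v$ is a unit, then $\xi(v)=0$.
\item If $v'\in A^{n-1}$ and $(v',ab)$ is unimodular, then $\xi(v',ab)=\xi(v',a)+\xi(v',b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The exterior powers of $\sigma$ give an isomorphism from the complex $(\Lambda^\bullet A^n,v\wedge-)$ to the complex $(\Lambda^\bullet A^n,\sigma v\wedge-)$. The torsions therefore differ by
\[
\pm\sum_i(-1)^i[\Lambda^i\sigma]=\pm\gamma^n[\sigma].
\]
This difference has weight $n$. The operation $\gamma^n$ preserves weights on $K_1(A)_\Q$ and acts in weight $n$ by $(-1)^{n-1}(n-1)!$; see \cite{Sou}. Also $\xi(e_1)=0$, because it comes from $K_1(\Z)_\Q$. This proves (1). A row with a unit entry is taken to $e_1$ by an elementary matrix, so (2) follows.

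It suffices to prove (3) on the complement of $Y=\{v'=0,\ ab=0\}$ in $\A^{n+1}$. The boundary map from the rational $K_1$ of this complement to $K_0(\A^{n+1}\text{ on }Y)_\Q$ is injective. The relation between the three boundaries is given by the exact sequence
\[
0\longrightarrow\OO/(v',b)\xrightarrow{\ a\ }\OO/(v',ab)\longrightarrow\OO/(v',a)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Schemes without real points}\label{ss:nonreal}
Set
\[
B\sK=\Omega^\infty\bigoplus_{j=2}^n\KGL^{(j)},\qquad \sK=\Omega B\sK,
\]
so that $[T,\sK]=\bigoplus_{j=2}^nK_1(T)^{(j)}$. The reduced class of the tautological bundle gives a pointed map $\mathrm{ch}\colon BG\to B\sK$. Taking loops, we get
\[
\cl\colon G\longrightarrow\sK,\qquad \cl(\sigma)=[\sigma]_2+\dots+[\sigma]_n.
\]
This map induces group homomorphisms on homotopy classes.

Let $\sG$ be the colimit of the sequence $G\to G\to G\to\cdots$ whose maps are $\sigma\mapsto\sigma^2$, $\sigma\mapsto\sigma^3$, and so on. The maps $\frac1{m!}\cl$ on the $m$-th term are compatible up to homotopy. Choosing homotopies, we obtain a pointed map $c\colon\sG\to\sK$ over $\Z$.

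\subsubsection*{The case of a field}
\begin{prop}\label{prop:field}
The pullback of $c$ to a field $k$ that is not formally real is an equivalence.
\end{prop}

\begin{proof}
In positive characteristic we may replace $k$ by its prime field, so we may assume that $k$ is perfect. The pullback of $\sK$ to $k$ is the space defined by the same formula over $k$. Indeed, the comparison map is a retract of the corresponding map for $\Omega^{\infty+1}\KGL_\Q$. That space is a sequential colimit of copies of $\Omega^{\infty+1}\KGL\simeq GL$, both over $\Z$ and over $k$, by \cite[\S4, Theorem 3.13]{MV} and \ref{P:rep}.

Over $k$, the spaces $\sG$ and $\sK$ are $\A^1$-connected, and the homotopy sheaves of $\sG$ are those of $G$ tensored with $\Q$. Write $\sK^{(j)}=\Omega^{\infty+1}\KGL^{(j)}=K(\Q(j),2j-1)$. We show by induction on $n$ that
\[
\pi_i^{\A^1}(SL_n)\otimes\Q\longrightarrow\bigoplus_{j=2}^n\pi_i^{\A^1}(\sK^{(j)})
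\]
is an isomorphism for all $i\ge1$.

The class $\xi$ is a nonzero multiple of the fundamental class. By \ref{P:AFH}, it identifies $\pi_i^{\A^1}(Q_{2n-1})\otimes\Q$ with $\pi_i^{\A^1}(\sK^{(n)})$. By Lemma~\ref{lem:xi}(1), the last component of $\cl$ is $c_n^{-1}\xi$ composed with the projection $SL_n\to Q_{2n-1}$. This settles the case of $SL_2=Q_3$. For $n>2$, use the $\A^1$-fiber sequence $SL_{n-1}\to SL_n\to Q_{2n-1}$. By induction, the components of weight less than $n$ split the first map on rational homotopy sheaves. The long exact sequence thus breaks into short exact sequences, and the five lemma applies.
\end{proof}

\subsubsection*{Passing to the integers}
\begin{lem}\label{lem:points}
Let $S$ be a Noetherian scheme of finite dimension. If a map $u$ in $\sH_\bullet(S)$ becomes an equivalence over every residue field of $S$, then its simplicial suspension $\Sigma u$ is an equivalence.
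\end{lem}

\begin{proof}
By the Puppe sequence, it suffices to show that the cofiber $C$ of $u$ is contractible. We know that it is contractible over every residue field, and we argue by induction on $\dim S$.

For $Y$ smooth of finite type over $S$, the assignment $O\mapsto C(Y\times_SO)$ is a Zariski sheaf of spaces on $S$. By continuity \cite[Appendix C]{Hoy}, its stalks are values of the pullbacks of $C$ to the local rings of $S$. We may therefore assume that $S$ is local. Let $i$ and $j$ be the inclusions of the closed point and of its complement. The localization theorem \cite[\S3, Theorem 2.21]{MV} gives a cofiber sequence $j_\#j^*C\to C\to i_*i^*C$. The first term is contractible by induction and the last by hypothesis, so $C$ is contractible.
\end{proof}

The suspension in Lemma~\ref{lem:points} does no harm, because $G$ and $\sK$ are loop spaces.

\begin{thm}\label{thm:nonreal}
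Let $T$ be a smooth scheme without real points. Let $Y=T/T_0$, where $T_0\subset T$ is open and possibly empty.
\begin{enumerate}[noitemsep,topsep=2pt]
\item For every $\alpha\in[Y,\sK]_\bullet$ there exist $m\ge1$ and $\sigma\in[Y,G]_\bullet$ with $\cl(\sigma)=m\alpha$.
\item If $\sigma,\tau\in[Y,G]_\bullet$ satisfy $\cl(\sigma)=\cl(\tau)$, then $\sigma^m=\tau^m$ for some $m\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
By adjunction we may compute these groups in $\sH_\bullet(T)$. There $\Sigma Y$ is compact, and $\Sigma c$ is an equivalence by Proposition~\ref{prop:field} and Lemma~\ref{lem:points}. Let $\epsilon\colon\Sigma G\to BG$ and $\epsilon'\colon\Sigma\sK\to B\sK$ be the counits. They satisfy $\mathrm{ch}\circ\epsilon=\epsilon'\circ\Sigma\cl$.

For (1), compactness gives an integer $l$ and a map $u\colon\Sigma Y\to\Sigma G$ with $\Sigma\alpha=\Sigma(\frac1{l!}\cl)\circ u$. Let $\sigma\colon Y\to\Omega BG\simeq G$ be adjoint to $\epsilon\circ u$. The adjoint of $\cl(\sigma)$ is
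\[
\mathrm{ch}\circ\epsilon\circ u=\epsilon'\circ\Sigma\cl\circ\, u=l!\,(\epsilon'\circ\Sigma\alpha),
\]
so $\cl(\sigma)=l!\,\alpha$.

For (2), the maps $\Sigma\sigma$ and $\Sigma\tau$ agree in $[\Sigma Y,\Sigma\sG]_\bullet$. By compactness, $\Sigma(\sigma^{l!})=\Sigma(\tau^{l!})$ for some $l$. Composing with $\epsilon$ and taking adjoints gives $\sigma^{l!}=\tau^{l!}$.
\end{proof}

\section{Framed ideals and their vector bundles}\label{s:framed}
Section~\ref{ss:bundles} describes Boraty\'nski's bundles on $Q_{2n}$ and proves two homotopy lemmas about them. Section~\ref{ss:free} combines these with Theorem~\ref{thm:nonreal} to give a criterion for freeness.

\subsection{Boraty\'nski's bundles}\label{ss:bundles}
Let $Z_n\subset Q_{2n}$ be defined by $x_1=\dots=x_n=z=0$; it is isomorphic to $\A^n$. Suppose $I\subset R$ is finitely generated and $I=(f_1,\dots,f_n)+I^2$. By Nakayama's lemma there exist $s\in I$ and $b\in R^n$ such that $I=(f,s)$ and $s(1-s)=\sum f_ib_i$; see \cite{MK} or \cite[Lemma 2.1.1]{AF}. In other words, $I$ is the ideal of $\varphi^{-1}(Z_n)$ for the morphism
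\[
\varphi=(f,b,s)\colon\Spec R\longrightarrow Q_{2n}.
\]
For any such morphism we put
\[
\kappa(\varphi)=\varphi^*[\OO_{Z_n}]\in K_0(R).
\]
The derived pullback of $\OO_{Z_n}$ is the Koszul complex of $f$ where $s\ne1$, and it is acyclic away from $V(I)$. Hence $\kappa(\varphi)=[R/I]$ if $I$ is a local complete intersection of height $n$.

\begin{construction}\label{con:P}
For $e\ge1$ let $p_e(x)=(x_1,\dots,x_{n-1},x_n^e)$. By Suslin's theorem \cite{Sus}, there is a morphism $\beta\colon Q_{2n-1}\to G$ whose first column is $p_{(n-1)!}(x)$. Lift $p_e$ to an endomorphism of $Q_{2n-1}$ and let $\beta_e$ be its composite with $\beta$. We use the same symbol for the class $\beta_e=\beta\circ p_e\in[W,G]$.

Glue the trivial bundles of rank $n$ on the open subsets $\{z\ne0\}$ and $\{z\ne1\}$ of $Q_{2n}$ by the matrix $\beta_e\big(x,\,y/(z(1-z))\big)$, and call the result $P_e$. The sections $e_1$ on the first open set and $p_{e(n-1)!}(x)$ on the second glue to a section of $P_e$ with zero set $Z_n$. Consequently, \emph{if $\varphi^*P_e$ is free for some $e$, then $\varphi^{-1}(Z_n)$ is the zero set of $n$ functions.}
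\end{construction}

\subsubsection*{Powers of the gluing matrix}
Over a field, the next lemma follows from the known degrees of the power maps; compare \cite{Caz}. We give a direct argument that works over $\Z$.

\begin{lem}\label{lem:power}
For every $m\ge1$ we have $\beta_{2m}=\beta_2^m$ in the group $[W,G]$.
\end{lem}

\begin{proof}
Since $SL_n(\Z)$ is generated by elementary matrices, we may work with pointed classes. Put $W'=\A^{n-1}\setminus0$ and $\T=\A^1/\Gm$. The space $W$ is the join of $W'$ and $\Gm$, so $W\simeq W'\wedge\T$. Under this equivalence $p_e$ becomes $\mathrm{id}\wedge t_e$, where $t_e$ is induced by $x\mapsto x^e$.

Point $\PP^1$ at $\infty$. A monic polynomial $q\in\Z[x]$ defines a pointed map
\[
\theta_q\colon\PP^1\longrightarrow\PP^1/(\PP^1\setminus V(q))=\A^1/(\A^1\setminus V(q))\xrightarrow{\ q\ }\T.
\]
By linear interpolation, its homotopy class depends only on $\deg q$. The map $\theta_x$ is an equivalence, and $\theta_{x^e}=t_e\theta_x$.

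For $q=x^a(x-1)^2$, the map $\theta_q$ factors as
\[
\PP^1\xrightarrow{\ \nabla\ }\A^1/(\A^1\setminus\{0,1\})=\T\vee\T\longrightarrow\T.
\]
The two projections of $\nabla$ are $\theta_x$ and $\theta_{x-1}\simeq\theta_x$, so $\nabla$ defines a counital comultiplication on $\T$. On the two summands, the second map is given by the germs at $0$ of $x^a(1-x)^2$ and $x^2(1+x)^a$. The germs $x^a(1-\lambda x)^2$ and $x^2(1+\lambda x)^a$, $\lambda\in\A^1$, are homotopies from these maps to $t_a$ and $t_2$.

Thus $t_{a+2}$ is the sum of $t_a$ and $t_2$ with respect to $\nabla$. By the Eckmann--Hilton argument, $\nabla$ induces the group law of $[W'\wedge\T,G]_\bullet$. Therefore $\beta_{a+2}=\beta_a\beta_2$, and the lemma follows by induction.
\end{proof}

\subsubsection*{Moving away from the real points}
\begin{lem}\label{lem:move}
There is a morphism $H\colon Q_{2n}\times\A^1\to Q_{2n}$ with the following properties:
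\begin{enumerate}[noitemsep,topsep=2pt]
\item $H_0^{-1}(Z_n)=Z_n$ as sets;
\item the ideal of $H_1^{-1}(Z_n)$ contains an element of the form $1+a^2$;
\item $\kappa(H_1)$ is an integer multiple of $[\OO_{Z_n}]$.
\end{enumerate}
\end{lem}

\begin{proof}
On $L=\{x_1=\dots=x_{n-1}=0\}\subset Q_{2n}$, the formulas $t=x_n/(1-z)=z/y_n$ define a morphism $t\colon L\to\PP^1$ with $t^{-1}(0)=Z_n$. Let $\lambda$ be the coordinate on $\A^1$. The equation $t^2+\lambda=0$ defines a closed subscheme of $\PP^1\times\A^1$ that does not meet $t=\infty$. Let $\mathscr Z\subset L\times\A^1$ be its preimage, and let $J$ be the ideal of $\mathscr Z$ in $Q_{2n}\times\A^1$.

The function $t$ is regular on the first infinitesimal neighborhood of $\mathscr Z$ in $L\times\A^1$. Lift it to a function $\tilde t$ on $Q_{2n}\times\A^1$. Then
\[
J=(x_1,\dots,x_{n-1},\tilde t^{\,2}+\lambda)+J^2,
\]
so there is a morphism $H$ with $H^{-1}(Z_n)=\mathscr Z$. Properties (1) and (2) hold by construction. Finally, $\kappa(H_1)=\kappa(H_0)$ by homotopy invariance. By (1) this class comes from $K_0(Q_{2n}\text{ on }Z_n)=\Z\,[\OO_{Z_n}]$.
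\end{proof}

\subsection{A criterion for freeness}\label{ss:free}
For a ring $A$, let $\sS(A)$ be the multiplicative set of elements of the form $1+a_1^2+\dots+a_l^2$.

Let $X=\Spec A$ be a smooth affine scheme and $\varphi=(f,b,s)\colon X\to Q_{2n}$ a morphism. Put $Z=\varphi^{-1}(Z_n)$ and $U=X\setminus Z$. By excision, the Koszul complex of $f$ on $X_{1-s}$ defines a class
\[
\kappa_Z\in K_0(X\text{ on }Z)^{(n)},
\]
whose image in $K_0(X)_\Q$ is $\kappa(\varphi)$.

\begin{prop}\label{prop:free}
Suppose that $g\in\sS(A)$ vanishes on $Z$, and that there is a class $\alpha\in K_1(U)^{(n)}$ with boundary $\kappa_Z$ whose restriction to $X_g$ is zero. Then $\varphi^*P_e$ is free for some $e\ge1$.
\end{prop}

\begin{proof}
\textbf{Step 1: a neighborhood without real points.} Let
\[
X'=\Spec A[w,(1-w)^{-1},(1-2w)^{-1}]/(w^2-w+g).
\]
The morphism $X'\to X$ is \'etale and is an isomorphism over $\{g=0\}$. If $g=1+\sum a_i^2$, then $(2w-1)^2+3+4\sum a_i^2=0$ on $X'$. So $X'$ has no real points. Put $V=X'\times_XX_{1-s}$ and $V^\circ=V\setminus Z$. Then $X$ is the homotopy pushout of $V\leftarrow V^\circ\to U$.

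\smallskip\noindent
\textbf{Step 2: reduction to a factorization.} A class $\gamma\in[V^\circ,G]$ determines a map $X\to BG$, obtained by gluing the constant maps on $V$ and $U$. This map is null-homotopic if $\gamma=\sigma\tau$ with $\sigma$ coming from $[V,G]$ and $\tau$ coming from $[U,G]$.

Take $\gamma=\beta_e(f)$. This class is already defined on $X_{1-s}\setminus Z$. The squares given by $(V,U)$ and by $(X_{1-s},X_s)$ both map to the square given by $(X_{1-s},U)$, so all three produce the same map $X\to BG$. For the cover $(X_{1-s},X_s)$, it is the classifying map of $\varphi^*P_e$. By \ref{P:rep}, it suffices to factor $\beta_e(f)$ as above for some $e$.

\smallskip\noindent
\textbf{Step 3: a factorization in $K$-theory.} The classes $\xi(f)$ and $\alpha$ have the same boundary on $V^\circ$. Hence $\xi(f)=\alpha'+\alpha$ on $V^\circ$ for some $\alpha'\in K_1(V)^{(n)}$. Since $K_1(W)_\Q=\Q\xi$, we have $\cl(\beta_2)=r\xi$ for some $r\in\Q$. Thus
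\[
\cl(\beta_2(f))=r\alpha'+r\alpha\quad\text{in }[V^\circ,\sK].
\]

By hypothesis, $r\alpha$ comes from a pointed map $U/X_g\to\sK$. Nisnevich excision identifies $U/X_g$ with $(U\times_XX')/X'_g$. We may therefore apply Theorem~\ref{thm:nonreal}(1) both to this quotient and to $V$. After passing to a common multiple, we find $m\ge1$, $\sigma\in[V,G]$ and $\tau\in[U,G]$ with
\[
\cl(\sigma)=mr\alpha',\qquad\cl(\tau)=mr\alpha.
\]

\smallskip\noindent
\textbf{Step 4: a factorization in $[V^\circ,G]$.} In this group, $\sigma$ and $\tau\sigma\tau^{-1}$ have the same image under $\cl$. By Theorem~\ref{thm:nonreal}(2), some power $\sigma^l$ with $l\ge1$ commutes with $\tau$. Replacing $(m,\sigma,\tau)$ by $(ml,\sigma^l,\tau^l)$, we may assume that $\sigma$ and $\tau$ commute on $V^\circ$.

Now $\beta_2(f)^m$ and $\sigma\tau$ have the same image under $\cl$. Theorem~\ref{thm:nonreal}(2) and Lemma~\ref{lem:power} give an integer $k\ge1$ with
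\[
\beta_{2mk}(f)=\beta_2(f)^{mk}=(\sigma\tau)^k=\sigma^k\tau^k.
\]
By Step 2, the bundle $\varphi^*P_{2mk}$ is free.
\end{proof}

\section{Set-theoretic complete intersections}\label{s:stci}
Section~\ref{ss:positive} verifies the hypothesis of Proposition~\ref{prop:free} and proves Theorem~\ref{intro:main}. Section~\ref{ss:counter}, which is independent of the preceding sections, proves Theorem~\ref{intro:counter}.

\subsection{The positive results}\label{ss:positive}
\subsubsection*{Vanishing near the real points}
For a ring $A$ put $A_{\mathrm r}=\sS(A)^{-1}A$. This ring is zero exactly when $-1$ is a sum of squares in $A$. Clearing denominators shows that every element of $\sS(A_{\mathrm r})$ is a unit. Hence every maximal ideal of $A_{\mathrm r}$ has a formally real residue field. In particular, the sum of the squares of the entries of a unimodular row over $A_{\mathrm r}$ is a unit.

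\begin{lem}\label{lem:odd}
If $A$ is regular and $n\ge3$ is odd, then $K_1(A_{\mathrm r})^{(n)}=0$.
\end{lem}

\begin{proof}
Let $\gamma$ be an invertible matrix over $A_{\mathrm r}$. By the Cauchy--Binet formula, each leading principal minor of $\gamma^t\gamma$ is the sum of the squares of the entries of a unimodular row, and so is a unit. Gaussian elimination makes $\gamma^t\gamma$ diagonal, so its class has weight $1$. The operation $\psi^{-1}$ is induced by duality, whence $[\gamma^t\gamma]=[\gamma]-\psi^{-1}[\gamma]$. The component of weight $n$ of this class is $2[\gamma]_n$. Therefore $[\gamma]_n=0$.
\end{proof}

Write $A[i]=A[x]/(x^2+1)$. We identify $A[i]^n$ with $A^{2n}$ by listing first the real parts and then the imaginary parts.

\begin{lem}\label{lem:even}
Let $A$ be regular, put $B=A_{\mathrm r}$, and let $v,w\in B[i]^n$. Assume that $v$ is unimodular, that $w_n$ is a unit, and that $v$ and $w$, viewed in $B^{2n}$, are linearly independent modulo every maximal ideal of $B$. Then $\xi(v)=0$ in $K_1(B[i])_\Q$.
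\end{lem}

\begin{proof}
Let $\rho\in GL_n(B[i])$ fix $e_1,\dots,e_{n-1}$ and send $w$ to $ie_n$. This matrix is triangular, so $[\rho]_n=0$ and $\xi(\rho v)=\xi(v)$. Write $\rho v=(v',a+ib)$ with $a,b\in B$. The vectors $\rho v$ and $ie_n$ are linearly independent modulo every maximal ideal of $B$. It follows that
\[
\nu=a^2+\sum_{j<n}v'_j\overline{v'_j}
\]
is a unit of $B$. Then $\nu+iab$ is a unit of $B[i]$, since its norm $\nu^2+(ab)^2$ is a unit.

Elementary operations take $(v',a^2)$ to $(v',\nu)$, and take $(v',a(a+ib))$ to $(v',\nu+iab)$. By Lemma~\ref{lem:xi},
\[
\xi(\rho v)=\xi\big(v',a(a+ib)\big)-\tfrac12\,\xi(v',a^2)=0.\qedhere
\]
\end{proof}

\subsubsection*{The main theorem}
A ring has \emph{stable rank at most $N-1$} if, for every unimodular row $(u_1,\dots,u_N)$, there are elements $c_j$ such that $(u_j+c_ju_N)_{j<N}$ is unimodular. The zero ring has this property. So does every Noetherian ring of dimension at most $N-2$ \cite[Chapter V, \S3]{Bas}. Hence the following statement contains all three cases of Theorem~\ref{intro:main}.

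\begin{thm}\label{thm:main}
Let $R$ be a ring, let $\varphi_0\colon\Spec R\to Q_{2n}$ be a morphism, and let $I$ be the ideal of $\varphi_0^{-1}(Z_n)$. Assume that $\kappa(\varphi_0)$ is torsion in $K_0(R)$. If $n$ is odd, or if $R_{\mathrm r}$ has stable rank at most $2n-1$, then $I$ has the same radical as an ideal generated by $n$ elements.
\end{thm}

\begin{proof}
\textbf{Step 1: a universal example.} Write $[\OO_{Z_n}]=[\mathscr E]-\operatorname{rk}\mathscr E$ for a vector bundle $\mathscr E$ on $Q_{2n}$. By hypothesis, the pullback of $\mathscr E^{\oplus m}\oplus\OO^{\oplus l}$ to $R$ is free for some $m\ge1$ and $l\ge0$. Let $X=\Spec A$ be the scheme of bases of this bundle, with projection $\pi\colon X\to Q_{2n}$. Then $X$ is smooth and affine, $\kappa(\pi)$ is torsion, and $\varphi_0$ factors through $X$. It suffices to show that $\pi^{-1}(Z_n)$ is the zero set of $n$ functions. We are free to replace $X$ by a smooth affine $X$-scheme through which $\Spec R\to X$ factors.

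Let $H$ be as in Lemma~\ref{lem:move} and put $\varphi=H_1\pi$. By \ref{P:rep}, the bundles $\varphi^*P_e$ and $(H_0\pi)^*P_e$ are isomorphic. Moreover, $(H_0\pi)^{-1}(Z_n)=\pi^{-1}(Z_n)$ as sets. By Construction~\ref{con:P}, it suffices to show that $\varphi^*P_e$ is free for some $e$.

Use the notation $Z$, $U$, $\kappa_Z$ of Section~\ref{ss:free} for $\varphi$. By Lemma~\ref{lem:move}, some $g\in\sS(A)$ vanishes on $Z$, and $\kappa(\varphi)$ is torsion. The localization sequence therefore gives $\alpha\in K_1(U)^{(n)}$ with boundary $\kappa_Z$. If $\alpha$ vanishes in $K_1(A_{\mathrm r})_\Q$, then it vanishes on $X_{gg'}$ for some $g'\in\sS(A)$, and Proposition~\ref{prop:free} finishes the proof. When $n$ is odd, this vanishing is Lemma~\ref{lem:odd}. From now on we assume the condition on the stable rank.

\smallskip\noindent
\textbf{Step 2: representing $\alpha$ by a complex row.} Replacing $g$ by $2g$, we may assume that $2$ is invertible in $A_g$. Then $\Spec A_g[i]$ is a smooth affine scheme without real points. By Theorem~\ref{thm:nonreal}(1) and \ref{P:rep}, a positive multiple of $\alpha$ equals $[\sigma]_n$ over $A_g[i]$ for some $\sigma\in SL_n(A_g[i])$.

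Let $v=g^k\sigma e_1$, with $k$ so large that $v$ comes from $A[i]^n$. By Lemma~\ref{lem:xi}(1), $\xi(v)$ is a nonzero integer multiple of $\alpha$ in $K_1(A_g[i])_\Q$. Write $u\in A^{2n}$ for the vector of real and imaginary parts of $v$. It is unimodular over $A_g$, and hence over $R_{\mathrm r}$.

\smallskip\noindent
\textbf{Step 3: imposing the stable rank condition on $X$.} Apply the hypothesis to $u$ and clear denominators. We find $r_0,\dots,r_{2n-1}\in R$ such that the elements
\[
h_j=r_0(r_0u_j+r_ju_{2n}),\qquad 1\le j\le 2n-1,
\]
generate the unit ideal of $R_{\mathrm r}$. So there is a relation
\[
\sum_j\mu_jh_j=1+t_1^2+\dots+t_N^2\quad\text{in }R.
\]
Now regard the $r_j$, $\mu_j$ and $t_l$ as variables, introduce further variables $t'_l$, and put
\[
q=\sum_l(t_l^2+t_lt'_l+t_l'^2),\qquad
\tilde A=A[r,\mu,t,t']\Big/\Big(1+q-\sum_j\mu_jh_j\Big).
\]
The map $A\to R$ factors through $\tilde A$, with $t'_l\mapsto0$.

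We check that $\tilde A$ is smooth over $A$. At a point where some $h_j$ is nonzero, the derivative of the equation with respect to $\mu_j$ is nonzero. At any other point $q=-1$, and some partial derivative of $q$ is nonzero. This follows from Euler's identity if the characteristic is not $2$. In characteristic $2$, the partial derivatives are the $t_l$ and $t'_l$, which do not all vanish.

\smallskip\noindent
\textbf{Step 4: conclusion.} Put $B=\tilde A_{\mathrm r}$. Since $2$ is invertible in $B$, the element $q$ is a sum of squares, so $1+q$ is a unit. Hence $r_0$ is a unit and the row $(r_0u_j+r_ju_{2n})_{j<2n}$ is unimodular over $B$. Set
\[
w=(-r_1,\dots,-r_{2n-1},r_0)\in B^{2n}=B[i]^n.
\]
Its last complex entry $-r_n+ir_0$ is a unit. The elements $r_0u_j+r_ju_{2n}$ are $2\times2$ minors of the pair $(u,w)$, so $u$ and $w$ are linearly independent modulo every maximal ideal.

Lemma~\ref{lem:even} gives $\xi(v)=0$, and thus $\alpha=0$, in $K_1(B[i])_\Q$. The transfer shows that $K_1(B)_\Q\to K_1(B[i])_\Q$ is injective. So $\alpha$ vanishes in $K_1(\tilde A_{\mathrm r})_\Q$. Replacing $X$ by $\Spec\tilde A$, we conclude by Step 1.
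\end{proof}

\subsubsection*{A criterion in the Chow group}
\begin{cor}\label{cor:chow}
Let $X$ be a smooth affine variety over a field $k$, and let $Z\subset X$ be an irreducible local complete intersection of codimension $n\ge2$. Assume that $Z$ has trivial conormal bundle or is a curve. Assume also that $n$ is odd, or that $k$ is not formally real, or that $\dim X\le2n-2$. Then $Z$ is a set-theoretic complete intersection if and only if $[Z]$ is torsion in $CH^n(X)$.
\end{cor}

\begin{proof}
If $Z$ is the zero set of $n$ functions, their zero scheme is rationally equivalent to zero, and its cycle is a positive multiple of $[Z_{\mathrm{red}}]$. So $[Z]$ is torsion.

Conversely, suppose $[Z]$ is torsion. If $Z$ is a curve, replace it by a Ferrand--Szpiro thickening with trivial conormal bundle \cite{Szp}; its class is still torsion because $Z$ is irreducible. Now $[\OO_Z]$ is pulled back from $Q_{2n}$, so it has weight $n$. The isomorphism $K_0(X)^{(n)}\cong CH^n(X)_\Q$ sends it to $[Z]$. Hence $[\OO_Z]$ is torsion, and Theorem~\ref{thm:main} applies.
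\end{proof}

\subsection{Counterexamples in even codimension}\label{ss:counter}
The obstruction below is the linking number of the complex points of $Z$ with the real points of $X$. Linking numbers involving complex points of real varieties also appear in O.~Viro's work on real algebraic links \cite{Vir}. We use Hodge theory to remove the indeterminacy of this number.

\begin{construction}\label{con:example}
Define linear maps $\ell_\pm\colon\C^{2n}\to\C^n$ by
\[
\ell_\pm(x)=(x_1\pm ix_2,\ \dots,\ x_{2n-1}\pm ix_{2n}),
\]
and let $\Lambda_\pm$ be their kernels. Choose a real quartic form $F$ in $2n$ variables such that:
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item $F$ is positive definite;
\item the hypersurface $D=\{F=0\}\subset\PP^{2n-1}_\C$ is smooth and meets $\PP(\Lambda_\pm)$ transversally;
\item the primitive part of $H^{2n-2}(D,\Q)$ contains no nonzero Hodge class.
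\end{enumerate}

Such a form exists. By the Noether--Lefschetz theorem, (iii) holds outside a countable union of proper algebraic subsets of the space of complex quartics. Indeed, the monodromy on the primitive cohomology is irreducible, and $h^{n,n-2}(D)\ne0$; see \cite[Chapters 3 and 6]{Voi}. The positive definite forms are a nonempty open subset of the real vector space of quartics, and each proper algebraic subset meets it in a nowhere dense set. Baire's theorem gives $F$.

Let $X=\{F=1\}\subset\A^{2n}_\R$. It is a smooth affine variety of dimension $2n-1$, and radial projection identifies $X(\R)$ with $S^{2n-1}$. The subvarieties $Z_\pm=X_\C\cap\Lambda_\pm$ are smooth, irreducible, disjoint and conjugate. Let $Z\subset X$ be the subvariety with $Z_\C=Z_+\sqcup Z_-$. It has no real points.

The finite \'etale map $X_\C\to X$ restricts to an isomorphism $Z_+\to Z$, and $Z_+$ is the complete intersection $\{\ell_+=0\}$. Hence $Z$ is smooth and irreducible, and its conormal bundle is trivial. Its class $[\OO_Z]$ is the pushforward of $[\OO_{Z_+}]=0$.
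\end{construction}

\begin{lem}\label{lem:hodge}
No nonzero class in $H^{2n-1}(X(\C),\Q)$ lies in the $n$-th step of the Hodge filtration.
\end{lem}

\begin{proof}
The projective closure $\overline X=\{F=x_0^4\}$ of $X_\C$ is smooth, with divisor $D$ at infinity. Consider the exact sequence of mixed Hodge structures
\[
H^{2n-1}(\overline X)\longrightarrow H^{2n-1}(X(\C))\longrightarrow H^{2n-2}(D)(-1)\longrightarrow H^{2n}(\overline X).
\]
The residue of a class as in the statement is a Hodge class on $D$. It is killed by the last map, so it is primitive, and it vanishes by (iii). The class therefore lies in a pure Hodge substructure of weight $2n-1$. In such a structure, the $n$-th step of the Hodge filtration meets its complex conjugate only in zero.
\end{proof}

\begin{thm}\label{thm:counter}
If $n$ is even, then for every $r\ge0$ the subvariety $Z\times\A^r\subset X\times\A^r$ is not a set-theoretic complete intersection.
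\end{thm}

\begin{proof}
By restricting to $X\times0$, we may assume $r=0$. Suppose that $Z$ is the zero set of $f=(f_1,\dots,f_n)$ with $f_j\in\R[X]$. Put $M=X(\C)\setminus Z(\C)$. Then $f$, $\ell_+$ and $\ell_-$ all map $M$ to $\C^n\setminus0$. Let $\omega$ be the standard generator of $H^{2n-1}(\C^n\setminus0,\Q)$; it has Hodge type $(n,n)$. Consider the Gysin sequence
\[
0\longrightarrow H^{2n-1}(X(\C),\Q)\longrightarrow H^{2n-1}(M,\Q)\longrightarrow\Q[Z_+]\oplus\Q[Z_-].
\]
The last map sends $\ell_\pm^*\omega$ to $[Z_\pm]$. It sends $f^*\omega$ to $m[Z_+]+m[Z_-]$, where $m>0$ is the multiplicity of the scheme $\{f=0\}$ along $Z$. Thus
\[
\eta=f^*\omega-m\,\ell_+^*\omega-m\,\ell_-^*\omega
\]
comes from $H^{2n-1}(X(\C),\Q)$. It lies in the $n$-th step of the Hodge filtration on $M$, and by strictness also on $X(\C)$. Lemma~\ref{lem:hodge} gives $\eta=0$.

Now evaluate $\eta$ on the sphere $X(\R)\subset M$. The map $f$ sends this sphere into $\R^n\setminus0$, which has no cohomology in degree $2n-1$. So $f^*\omega$ evaluates to $0$. The restriction of $\ell_+$ to $\R^{2n}$ is an $\R$-linear isomorphism onto $\C^n$, so $\ell_+^*\omega$ evaluates to $1$ for a suitable orientation. On $\R^{2n}$, the map $\ell_-$ is the complex conjugate of $\ell_+$, so $\ell_-^*\omega$ evaluates to $(-1)^n=1$. We obtain $0=-2m$, a contradiction.
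\end{proof}

\begin{rem}
By Theorem~\ref{thm:main}, $Z_\C$ is a set-theoretic complete intersection in $X_\C$. So the number of equations needed to define $Z$ drops under the extension $\C/\R$. For odd $n$ the two linking numbers cancel, as Theorem~\ref{intro:main}(1) requires.
\end{rem}

\end{document}
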